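# Recognising quasimonotone graphs in linear time and odd-chordal graphs in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is quasimonotone if every one of its cuts is a bipartite permutation graph. Dyer and Müller recognised these graphs in time O(n¹²) and believed linear time to be impossible. We give a deterministic O(n+m) algorithm. We also solve the problem they left open: graphs in which every even cycle of length at least six has an odd chord can be recognised in time O(n⁴m).

## 1. Introduction

Graphs are finite, simple and given by adjacency lists. The input graph G has n vertices and m ≥ 1 edges.

For disjoint vertex sets A and B, the *cut graph* G[A,B] is the bipartite graph on A∪B formed by the edges of G between A and B. For a hereditary class 𝒞 of bipartite graphs, G is *quasi-𝒞* if all its cut graphs belong to 𝒞. Since 𝒞 is hereditary, it makes no difference whether we require A∪B = V(G). Two cases were introduced by Dyer and Müller [1, 2].

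- G is **quasimonotone** if all its cut graphs are monotone, that is, are bipartite permutation graphs.
- G is **odd-chordal** if all its cut graphs are chordal bipartite, that is, have no hole. In this paper a *hole* is an induced cycle of length at least six in a bipartite graph.

A hole of a cut graph of G is a *prehole* of G. Equivalently, a prehole is an even cycle of length at least six with no *odd chord*, meaning no chord whose ends are at odd distance along the cycle. So G is odd-chordal exactly when it has no prehole.

The switch Markov chain on perfect matchings is ergodic on odd-chordal graphs and rapidly mixing on quasimonotone graphs [2].

### Previous results

The main theorem of [1] is that quasimonotone graphs can be recognised in polynomial time. The bound given in [1, §7] is O(n¹²). The authors expect this to be improvable, but write that they "do not believe that this class can be recognised in linear time" [1, §9].

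They leave the recognition of odd-chordal graphs open. As evidence of its difficulty, they prove that it is NP-complete to decide whether a graph has a spanning prehole [1, §8]. Polynomial algorithms were known for bipartite inputs [5], and for chordal inputs, where odd-chordal means strongly chordal [6].

I know of no later progress on either problem. The recent paper of Liu and Meng [3], on counting perfect matchings in these classes, still cites [1] for recognition.

### New results

**Theorem A.** Quasimonotone graphs can be recognised deterministically in time O(n+m).

**Theorem B.** Odd-chordal graphs can be recognised deterministically in time O(n⁴m).

Theorem A is asymptotically optimal, although its hidden constant is enormous. Theorem B extends the polynomiality theorem of [1] from one class to a whole family.

**Corollary.** Let 𝒞 consist of the chordal bipartite graphs that have no induced subgraph in a fixed finite family. Then quasi-𝒞 can be recognised in polynomial time.

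Indeed, one applies Theorem B and inspects all cut graphs of bounded order. By (F1) below, the monotone graphs form one such class 𝒞.

Section 3 proves Theorem A. Sections 4 and 5 prove Theorem B and are independent of Section 3.

## 2. Tools

We use the following published results.

**(F1)** A bipartite graph is monotone if and only if it has no hole and no induced tripod, armchair or stirrer (see [1, §3.1]). These are three connected graphs on seven vertices. The tripod is K₁,₃ with every edge subdivided once. The shapes of the other two will not matter.

**(F2)** Given a connected bipartite graph with sides A and B, one can decide in linear time whether it is monotone. If it is, one can order A in linear time so that every N(b), b∈B, is an interval, and N(b′)∖N(b) is an interval whenever N(b) ⊆ N(b′) [4].

**(F3)** 2-SAT can be solved in linear time [7].

**(F4)** A fixed monadic second-order property can be decided in linear time on a graph supplied with a tree decomposition of bounded width [8].

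**(F5)** Chordal bipartite graphs can be recognised in time O(n²) [5].

**(F6)** Given vertices s₁, t₁, s₂, t₂, one can decide in time O(n²) whether there are vertex-disjoint s₁–t₁ and s₂–t₂ paths [9, 10].

We always colour an even cycle alternately red and blue. Every chord of a prehole then joins two vertices of the same colour.

**Observation 1.** If a vertex v of a bipartite graph lies on a cycle but on no 4-cycle, then the graph has a hole.

*Proof.* A shortest cycle through v is induced. ∎

## 3. Quasimonotone graphs in linear time

We first divide each breadth-first layer into boundedly many ordered cells, with a staircase adjacency pattern between any two cells. Small obstructions can then be found by 2-SAT. Long preholes can be rerouted into a subgraph of bounded pathwidth.

To *reject* means to conclude correctly that G is not quasimonotone. Write vol(A) for the sum of the degrees of the vertices in A. The empty set counts as both an initial and a final segment of an order.

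### 3.1 Cells

**Lemma 2.** Let ∅ ≠ A ⊆ N(c) for some vertex c. In time O(vol(A)) we can either reject, or order A so that N(z)∩A is an initial or final segment for every z∉A.

*Proof.* The cut graph G[A, N(A)∖A] is connected, since it contains c. Apply (F2), and reject if it is not monotone. Otherwise N(z)∩A is an interval. Comparing z with c shows that A∖N(z) is also an interval. ∎

**Lemma 3.** Let S ⊆ N(c) for some vertex c. In time O(vol(S)) we can either reject, or partition S into at most 72 sets, each a clique or an independent set.

*Proof.* In this proof, neighbourhoods and degrees are taken in G[S]. Write x ≼ y if N(x) ⊆ N[y]. This is the vicinal preorder [11].

To check transitivity, let x ≼ y ≼ z be distinct and let b∈N(x)∖{z}. If b ≠ y, then b∈N(y), so b∈N(z). If b = y, then x∈N(y), so x and z are adjacent, and hence y and z are adjacent.

*If G is quasimonotone, there are no nine pairwise incomparable vertices.* Suppose there are nine. For each of their 72 ordered pairs choose f(x,y)∈N(x)∖N[y]. At most 72 of their 84 triples have the form {x, y, f(x,y)}. So some triple T satisfies f(x,y)∈S∖T for all distinct x,y∈T. By Lemma 2 applied to S∖T, two vertices of T have nested neighbourhoods in S∖T. This contradicts the choice of T.

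*Partition into chains.* We use Felsner's on-line chain partition [12], in the formulation of Agarwal and Garg [13]. Process the vertices in order of nondecreasing degree. If x ≼ y and deg y ≤ deg x, then also y ≼ x. Hence, when x is processed, each earlier vertex y either satisfies y ≼ x or is incomparable with x.

Maintain families ℱ₀,…,ℱ₈ of chains, initially empty, which together partition the processed vertices. The invariant is that ℱᵢ has at most i chains and that their top elements are pairwise incomparable.

To insert x, take the least i such that ℱᵢ has a chain with top ≼ x or has fewer than i chains. If there is no such i, then x and the tops of ℱ₈ are nine pairwise incomparable vertices, and we reject. Otherwise i ≥ 1. Append x to a chain D∈ℱᵢ with top ≼ x if there is one, and otherwise start a new chain D = (x). Then replace

(ℱᵢ₋₁, ℱᵢ) by (ℱᵢ∖{D}, ℱᵢ₋₁∪{D}).

By the minimality of i, the vertex x is incomparable with all tops of the old ℱᵢ₋₁. So the invariant is preserved.

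There are at most 1+⋯+8 = 36 chains. Each x is compared with at most 36 vertices, none of larger degree. After marking N[x], this takes time O(1+deg x).

*Splitting a chain.* Let x₁ ≼ ⋯ ≼ x_k be one of the chains. Suppose x_a x_b is an edge with a < b, and let a′ < b′ satisfy a′ ≥ a and b′ ≥ b. Then x_a x_{b′} is an edge, and hence so is x_{a′}x_{b′}. Let j be least such that x_j x_{j+1} is an edge, with j = k if there is none. It follows that {x₁,…,x_j} is independent and that the rest of the chain is a clique. ∎

**Lemma 4.** There is an absolute constant κ with the following property. Let G be connected, with breadth-first layers V₀, V₁,… from any vertex. In linear time we can either reject, or partition each layer into at most κ linearly ordered *cells*, so that:

- **(a)** each Vᵢ with i ≥ 1 is covered by the neighbourhoods of at most two vertices;
- **(b)** each cell is a clique or an independent set;
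- **(c)** for any two distinct cells A and B, after possibly reversing one or both orders, the edges between them are *down-closed*: if ab is an edge, a′ ≤ a in A and b′ ≤ b in B, then a′b′ is an edge.

The reversals in (c) may depend on the pair, and the algorithm determines them.

*Proof.* Let H be the cut graph between the even layers and the odd layers. It is connected. Reject if it is not monotone, and otherwise order each side by (F2).

Put Yᵢ = Vᵢ ∪ Vᵢ₋₂ ∪ ⋯. The sets Y₀ and Y₁ are intervals. For i ≥ 2, the H-neighbourhood of each vertex of Vᵢ₋₁ is an interval that lies in Yᵢ and meets Yᵢ₋₂, and these intervals cover Vᵢ. By induction, every Yᵢ is an interval.

For i ≥ 2, take a neighbour in Vᵢ₋₁ of the first vertex of Vᵢ. It is adjacent to every vertex of Vᵢ that precedes Yᵢ₋₂. Likewise, a neighbour in Vᵢ₋₁ of the last vertex of Vᵢ is adjacent to every vertex of Vᵢ that follows Yᵢ₋₂. This proves (a), the case i = 1 being trivial.

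Use (a) to split each Vᵢ, i ≥ 1, into at most two sets, each inside a neighbourhood. Apply Lemma 3 to these sets. Unless we reject, each layer is now divided into at most 144 *pieces*, each a clique or an independent set. Order each piece by Lemma 2. The singleton V₀ is also a piece.

Put two vertices of a piece in the same cell if they agree on adjacency to the first vertex of every other piece. Cells inherit their orders from the pieces. Only pieces in three consecutive layers matter, so each layer has boundedly many cells. Property (b) is clear.

Property (c) is clear for two cells in the same piece. Let A and B lie in different pieces, and let b₀ be the first vertex of the piece containing B. If all vertices of A are adjacent to b₀, then all the sets N(a)∩B, a∈A, are initial segments of B. Otherwise no vertex of A is adjacent to b₀, and all these sets are final segments. The same holds with A and B interchanged. Reverse the orders as needed so that all the segments are initial. This gives (c).

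Lemmas 2 and 3 are each applied to a family of disjoint sets, so the total time is linear. ∎

For the rest of this section, G is connected and has cells as in Lemma 4.

### 3.2 Small obstructions

**Lemma 5.** For each fixed connected graph F, we can decide in linear time whether F is an induced subgraph of G.

*Proof.* Let F have h vertices. Any copy of F lies in a window of at most h consecutive layers. For each window, try every assignment of cells A_α in the window to the vertices α of F. Also try every relative order of the vertices assigned to the same cell. There are O(1) choices per window.

It remains to find the position p_α∈{1,…,|A_α|} of the image of each α. We use the standard order encoding. Take a Boolean variable for each statement "p_α ≤ j", where 0 ≤ j ≤ |A_α|. Add the clauses (p_α ≤ j) ⇒ (p_α ≤ j+1), and fix the values of the first and last variables. Any comparison of p_α with a constant is now a literal or a truth value, whichever end of the cell we count from.

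Suppose α and β are assigned to the same cell. By (b), the cell determines whether their images are adjacent, and we discard the choice if this disagrees with F. The requirement p_α < p_β is expressed by the clauses

(p_β ≤ j) ⇒ (p_α ≤ j−1) for all j.

Suppose they are assigned to different cells, and direct the two orders as in (c). Let θ(j) be the number of neighbours in A_β of the j-th vertex of A_α. Then θ is nonincreasing, and the two images are adjacent exactly when p_β ≤ θ(p_α). So adjacency is expressed by

(p_α ≥ j) ⇒ (p_β ≤ θ(j)) for all j,

and non-adjacency is expressed by

(p_α ≤ j) ⇒ (p_β > θ(j)) for all j.

All nonzero values of θ can be computed in one scan of the adjacency lists. Each choice gives a 2-SAT instance whose size is linear in the number of vertices in the window. Each vertex lies in at most h windows, so (F3) completes the proof. ∎

### 3.3 Long preholes

The next lemma is in the spirit of the degree bounds in [1, §3.2].

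**Lemma 6.** If no cut graph of G is a tripod, then every prehole has at most 20 vertices in each layer.

*Proof.* Suppose a vertex z has six neighbours a₁,…,a₆ of the same colour on a prehole C, listed in cyclic order. Let bᵢ be the successor of aᵢ on C. For i∈{1,3,5}, the only neighbour of bᵢ in {a₁,a₃,a₅} is aᵢ. Hence G[{a₁,a₃,a₅}, {z,b₁,b₃,b₅}] is a tripod, a contradiction.

So every vertex has at most ten neighbours on C. Now apply (a). ∎

Let U₀ consist of the first 22 and the last 22 vertices of every cell, taking the whole cell if it is too small. Put two vertices outside U₀ in the same *group* if they lie in the same cell and have the same neighbours in U₀. Let U₁ consist of 22 vertices from every group, again taking the whole group if it is too small. Set U = U₀∪U₁.

Each layer contains O(1) vertices of U₀. It therefore contains O(1) groups and O(1) vertices of U. The set U can be computed in linear time.

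**Lemma 7.** Suppose that no cut graph of G is a tripod and that G has no prehole of length at most 140. If G has a prehole, then so does G[U].

*Proof.* Choose a prehole C with as few vertices outside U as possible. Suppose x∈V(C)∖U, and let x lie in the cell X ⊆ Vᵢ. The group of x has 22 members in U₁. By Lemma 6, one of them, x*, is not on C.

Let a be either neighbour of x along C, and let A be its cell. We construct an a–x* path of odd length.

- If a∈U₀, then ax* is an edge, because x and x* are in the same group.
- If A = X, then X is a clique by (b), so again ax* is an edge.
- Otherwise direct the orders of A and X as in (c). Choose a′ among the first 22 vertices of A and x′ among the first 22 vertices of X, neither on C. Since a,x∉U₀, we have a′ < a and x′ < x. So ax′, a′x′ and a′x are edges. Since a′∈U₀, also a′x* is an edge. Take the path a, x′, a′, x*.

Each such path has at most one interior vertex in any cell, and C has at most 20 vertices in any cell. So the paths for the two neighbours of x can be chosen to meet only in x*.

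Together with C−x, these paths form an even cycle Z. Colour Z alternately, agreeing with C on C−x, and let H be the cut graph between its two colour classes. All the new vertices of Z lie in U and in Vᵢ₋₁∪Vᵢ∪Vᵢ₊₁.

Since C has more than 7·20 vertices, it has a vertex v∈V_j with |j−i| ≥ 4. A 4-cycle of H through v would avoid Vᵢ₋₁∪Vᵢ∪Vᵢ₊₁. It would therefore lie in the subgraph of H induced by V(C)∖{x}, which is a path. So there is no such 4-cycle.

By Observation 1, H has a hole. This is a prehole of G with fewer vertices outside U than C has, a contradiction. ∎

### 3.4 Proof of Theorem A

By (F1), G is quasimonotone if and only if no cut graph of G is a hole, tripod, armchair or stirrer. These graphs are connected, so we may treat the components of G separately. For connected G, proceed as follows.

1. Apply Lemma 4.
2. Consider the graphs on at most 140 vertices that have a spanning cut graph which is a hole, tripod, armchair or stirrer. They form a fixed finite family of connected graphs. Test for each of them by Lemma 5, and reject if one occurs.
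3. Compute U. Reject if G[U] has a prehole, and accept otherwise.

Correctness follows from (F1) and Lemma 7.

For step 3, the sets U∩(Vᵢ∪Vᵢ₊₁) form a path decomposition of G[U] of bounded width. A graph has a prehole exactly when there are disjoint nonempty vertex sets whose cut graph is 2-regular and has no 4-cycle. This is a monadic second-order property, so (F4) applies. All three steps take linear time. ∎

## 4. The structure of a shortest prehole

Now let G be arbitrary, and let C be a shortest prehole of G. Identify V(C) with the integers modulo |C|, so that the colours are the parities. For v∈V(C), define:

- I(v), the set of vertices joined to v by chords of C;
- K(v) = I(v−1)∩I(v+1);
- P_v, the path C−{v−1, v, v+1}.

Both I(v) and K(v) lie on P_v. The vertices of I(v) have the colour of v, and those of K(v) have the other colour.

Call v **good** if there is a vertex z of P_v such that I(v)∪K(v)∪{z} is the vertex set of a subpath of P_v. We allow z∈I(v)∪K(v).

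**Theorem 8.** At least one of the following holds.

- **(S1)** Some vertex of C is adjacent to all other vertices of C of its colour.
- **(S2)** There is a clique W of size four such that one colour class of C consists exactly of the vertices of C with at least two neighbours in W.
- **(S3)** Some vertex of C is good.

For S ⊆ V(C), let H_S be the cut graph on V(C) obtained by changing the colour of every vertex of S. Its edges are the edges of C with both ends or neither end in S, together with the chords that have exactly one end in S. Since C is shortest:

> (∗) Any hole of H_S contains every vertex of C. In particular, if H_S has a vertex of degree at least three, then it has no hole.

A *run* in a subpath of C is a possibly empty set of the form {x, x+2, …, x+2j}, taken along that subpath.

**Lemma 9.** I(v) is a run in C−v. Consequently, I(v) and K(v) are runs in P_v.

*Proof.* Otherwise two successive members x, y of I(v) are at distance at least four on C−v. The subpath between them, together with v, is a hole of H_{v} that misses v+1. This contradicts (∗). The second statement follows because P_v is a subpath of each of C−v, C−(v−1) and C−(v+1). ∎

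**Lemma 10.** If |I(v)| ≤ 2 and |K(v)| ≤ 1, then v is good.

*Proof.* By Lemma 9, the claim is clear if either set is empty. Otherwise let K(v) = {k}, and let x be a member of I(v) nearest to k on P_v. It suffices to show that x and k are consecutive on P_v.

Suppose not. Let Q be the subpath of P_v from x to k, and let y be the vertex following x on Q. Since y∉K(v), there is w∈{v−1, v+1} with y∉I(w). Let k′ be the first vertex of Q in I(w). It exists because k∈I(w), and it is at distance at least three from x on Q.

The subpath of Q from x to k′, together with w and v, is a hole of H_{v,w}. It misses the other neighbour of v along C, contradicting (∗). ∎

Say that p **spans** q, and write p→q, if q−2, q, q+2 ∈ I(p). In that case p and q have the same colour and are at distance at least four on C, so |C| ≥ 8. By Lemma 9, p spans every member of I(p) other than the first and the last.

**Lemma 11.** If p→q and |I(q)| ≤ 2, then q is good.

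*Proof.* Let k∈K(q). The 6-cycle

p, q−2, q−1, k, q+1, q+2

is shorter than C, so it has an odd chord. Neither {q−2, q+1} nor {q−1, q+2} is an edge, because C has no odd chord. Hence pk is an edge. Since p and k have different colours, k = p±1.

Thus K(q) ⊆ {p−1, p+1}, while I(q) is a run of size at most two that contains p. Take z = p if |I(q)| = 1. Otherwise take z to be the vertex between the two members of I(q). ∎

A *monochromatic K₄* is a set of four pairwise adjacent vertices of C of the same colour.

**Lemma 12.** Let P and Q be disjoint subpaths of C, possibly single vertices, all of whose ends are red. Let A and B be the two components of C−(P∪Q). Suppose each of P, Q is joined to each of A, B by a chord with red ends. Then there is a monochromatic K₄.

*Proof.* Put H = H_{P∪Q}. The ends of A are blue, so a red vertex of A incident with one of the given chords has degree at least three in H. By (∗), H has no hole.

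In H, each of P, A, Q, B is an induced path. There are no edges between P and Q, and none between A and B. The given chords yield a cycle of H made of nonempty subpaths of P, A, Q, B, in that order. Take a shortest cycle of this form. A chord of it in H would join two consecutive subpaths and give a shorter cycle of the same form. So the cycle is induced, and it must be a 4-cycle p, a, q, b with p∈P, a∈A, q∈Q and b∈B.

Its four edges are chords of C, so its vertices have the same colour. On C−p, the vertex q lies between a and b, so pq is an edge by Lemma 9. Similarly ab is an edge. ∎

**Lemma 13.** If there is no monochromatic K₄, then (S3) holds.

*Proof.* Suppose no vertex is good.

Assume first that |I(v)| ≤ 2 for all v. By Lemma 10, |K(v)| = 2 for all v, and so I(v−1) = I(v+1) ≠ ∅. Then all red vertices r have the same nonempty set I(r) of red vertices. A member of this set would be adjacent to itself, which is impossible.

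So some I(p) has at least three members, and p→q for some q. Say p and q are red. We use two facts.

1. Every spanned vertex y has |I(y)| ≥ 3, by Lemma 11.
2. No two vertices span each other, by Lemma 12 with P and Q single vertices.

Since p∈I(q) and q does not span p, the vertex p is an end of the run I(q). This run has at least three members, so q→p′ for some p′ = p+2σ with σ = ±1. By the same argument, p′→q′ for some q′ = q+2τ with τ = ±1.

Since p→q, we have q′∈I(p). So p and p′ are successive members of the run I(q′), which has at least three members. Hence q′ spans at least one of them, and by fact 2 it does not span p′. We have shown that

p → q → p′ → q′ → p.

In particular, each of p, p′ is at distance at least four on C from each of q, q′.

Let P be the path p, p+σ, p′, and let Q be the path q, q+τ, q′. They are disjoint and at distance at least four on C. So p−2σ and p′+2σ lie in different components of C−(P∪Q). They are joined by chords to q′ and q respectively. Likewise, q−2τ and q′+2τ lie in different components, and are joined by chords to p and p′ respectively.

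Lemma 12 now gives a monochromatic K₄, a contradiction. ∎

**Lemma 14.** If there is a monochromatic K₄, then (S1) or (S2) holds.

*Proof.* Let W = {q₁,q₂,q₃,q₄} be a red clique, listed in cyclic order with indices modulo 4. By Lemma 9:

> (†) Every red vertex strictly between qᵢ and qᵢ₊₁ is adjacent to qᵢ₊₂ and qᵢ₊₃.

So every red vertex has at least two neighbours in W. If no blue vertex does, then (S2) holds. Otherwise we may assume that q₁ = v−1 and q₂ = v+1 for some blue vertex v.

Suppose (S1) fails. Put z₁ = q₁−2 and z₂ = q₂+2. The first and last red vertices of C−q₁ are q₂ and z₁. Since q₂∈I(q₁), Lemma 9 shows that z₁ is not adjacent to q₁. Hence z₁ lies strictly between q₄ and q₁, and by (†) it is adjacent to q₂ and q₃. Symmetrically, z₂ lies strictly between q₂ and q₃, and is adjacent to q₄ and q₁ but not to q₂.

The graph H = H_{z₁,z₂} therefore contains the cycle

v, q₂, z₁, q₃, q₃+1, …, q₄, z₂, q₁.

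Moreover,

N_H(v) = {q₁, q₂}, N_H(q₁) = {v, v−2, z₂}, N_H(q₂) = {v, v+2, z₁}.

So v lies on no 4-cycle of H, and H has a hole by Observation 1. But q₁ has degree three in H, contradicting (∗). ∎

Lemmas 13 and 14 prove Theorem 8.

## 5. Recognising odd-chordal graphs

In cases (S1) and (S2), at most four vertices determine a cut graph in which C is a hole. Case (S3) leads to a disjoint paths problem with parity conditions. The next lemma removes those conditions.

**Lemma 15.** Let F be a graph on at most n vertices, let u and w be distinct vertices of F, and let Y₀, Y₁ ⊆ V(F). An *arm* is a path, possibly of length zero, that starts at u or w and ends in Y_j, where j is its length modulo 2. In time O(n²) we can decide whether F contains at least one of the following:

1. a u–w path of even length;
2. two vertex-disjoint arms, one starting at u and one at w.

*Proof.* Adding the edge uw affects neither condition, so assume it is present.

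In a 2-connected non-bipartite graph, any two distinct vertices are joined by paths of both parities: link them disjointly to an odd cycle and go round it either way. Hence, for y in the component of u, the u–y paths have both parities if they traverse a non-bipartite block. Otherwise they all have the parity of dist(u,y).

Using the block decomposition, we can therefore compute in linear time the possible parities of u–y paths and of w–y paths, for all y. This decides condition 1.

Suppose condition 1 fails. Then the block B containing uw is bipartite; it may be a single edge. For g∈V(B), let F_g be the component of F−E(B) containing g. These components are pairwise disjoint.

Let s∈{u,w}. The paths from s to a vertex y∈F_g are exactly the concatenations of an s–g path in B with a g–y path in F_g. All s–g paths in B have the same parity. So replacing the part of an arm inside B by any other s–g path in B gives another arm.

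Let Z_s be the set of g∈V(B) such that some arm from s ends in F_g. It can be read off from the parities already computed. By the preceding paragraph, condition 2 holds if and only if B has vertex-disjoint paths from u to Z_u and from w to Z_w. Add to B a new vertex t_u adjacent to all of Z_u, and a new vertex t_w adjacent to all of Z_w. Then apply (F6) to the pairs (u,t_u) and (w,t_w). ∎

### Proof of Theorem B

We run three tests, and report a prehole if any of them succeeds. In Tests 1 and 3, the path u, v, w need not be induced.

**Test 1.** For every path u, v, w, put R = N[v]∖{u,w}. The test succeeds if G[R, V(G)∖R] has a hole.

**Test 2.** For every clique W of size four, let R be the set of vertices with at least two neighbours in W. The test succeeds if G[R, V(G)∖R] has a hole.

**Test 3.** For every path u, v, w, give each other vertex y a list of permitted colours:

- red is permitted if y∉N(v);
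- blue is permitted if y∉N(u)∩N(w).

Then do the following separately for every vertex z∉{u,v,w} and every colour on its list.

1. Restrict the list of z to that colour. Call a vertex *fixed* if its list has exactly one colour, and give it that colour. Call it *free* if its list has both colours.
2. Let X be the component containing z in the cut graph between the red fixed vertices and the blue fixed vertices.
3. Let F be the subgraph of G induced by u, w and the free vertices. Let Y₀ be the set of vertices of F with a blue neighbour in X, and Y₁ the set of those with a red neighbour in X.
4. The test succeeds if Lemma 15 gives a positive answer.

**Soundness.** Success in Test 1 or Test 2 directly gives a prehole.

Suppose Test 3 succeeds. Then G−v has an alternately coloured u–w path whose ends are red and whose interior respects the lists. Under condition 1 of Lemma 15 this is immediate. Under condition 2, colour each arm alternately, starting with red. Its last vertex has a neighbour of the opposite colour in X. Join these two neighbours, which may coincide, by a path in X. Since X is disjoint from F, this produces the required path.

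Add v, coloured blue, to obtain an even cycle. Consider the cut graph between its colour classes. By the definition of the lists, the only neighbours of v there are u and w, and these have no common neighbour other than v. Observation 1 gives a prehole.

**Completeness.** Let C be a shortest prehole, and apply Theorem 8.

If (S1) holds at v, then Test 1 succeeds with u = v−1 and w = v+1, because R∩V(C) is the colour class of v. If (S2) holds, then Test 2 succeeds in the same way.

Suppose v is good, with witness z. Name the colours so that v is blue, and take u = v−1 and w = v+1. Since C is a prehole, its colouring respects the lists. Choose for z its colour on C.

The fixed vertices of P_v are then exactly those of I(v)∪K(v)∪{z}, and all other vertices of P_v are free. The fixed ones form a subpath M containing z, so M lies in X. The two components of C−v−V(M) are disjoint arms from u and from w. Hence Test 3 succeeds.

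**Running time.** There are O(nm) paths u, v, w. The cliques of size four can be listed by examining the O(m²) pairs of edges. So Tests 1, 2 and 3 consider O(nm), O(m²) and O(n²m) choices respectively. Each choice takes time O(n²), by (F5) or Lemma 15. The total is O(n⁴m). ∎
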